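# Decoherence for a heavy particle interacting with a light particle: a short proof of the collisional approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a heavy quantum particle hit by a light one. Adami, Hauray and Negulescu proved that, for a small mass ratio, the evolution is close to an instantaneous collision followed by free motion. We give a shorter proof of their estimate, with smaller constants.

At fixed total momentum, the two-body dynamics in the interaction picture is exactly a one-body finite-time scattering operator conjugated by a Galilean boost. The estimate then follows from $|e^{ia}-1|\le|a|$, for pure and mixed states alike.

The same inequality gives a short proof of their theorem on the interference-free bumps created by the collision.

## 1. Introduction

A particle of mass $1$ and position $X\in\mathbb R^d$ meets a particle of mass $\varepsilon\ll1$ and position $x\in\mathbb R^d$. In the model of Adami, Hauray and Negulescu [1], their wave function solves

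$$
i\partial_t\psi_\varepsilon=H_\varepsilon\psi_\varepsilon,\qquad
H_\varepsilon:=-\frac12\Delta_X-\frac1{2\varepsilon}\Delta_x+\frac{1+\varepsilon}{\varepsilon}V(x-X).\tag{1}
$$

Joos and Zeh [9] argued that the light particle is scattered before the heavy one has time to move. A product state $\varphi(X)\chi(x)$ should therefore turn at once into $\varphi(X)(S^X\chi)(x)$, where $S^X$ is the scattering operator of a potential centred at $X$. The resulting entanglement damps the interference of the heavy particle, an effect known as *decoherence*.

Rigorous versions of this picture, in terms of wave operators, were obtained in [6, 2, 4, 3]. The main theorem of [1] establishes it with the scattering operator itself and with an explicit error bound. The collision operator that it justifies is the starting point of [7].

The aim of this note is to simplify the proof of that theorem. The argument in [1], the simplest we know of, passes to centre-of-mass variables, which depend on $\varepsilon$. A first lemma compares this change of variables with its limit, and a second controls the spreading of free waves. Two auxiliary evolutions then link the true solution to the approximate one. For mixed states, the bounds are summed again over a spectral decomposition.

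Here the variables do not depend on $\varepsilon$, and neither the two lemmas nor the auxiliary evolutions are needed. We fix the total momentum $K$. The whole effect of the recoil is then carried by one explicit unitary operator $B$, a Galilean boost of velocity $\varepsilon K/(1+\varepsilon)$, and the error is exactly the norm of

$$
\bigl[B\,S(\tau,\tau')\,B^*-S\bigr]\psi .
$$

Since $B$ is a product of two phase factors, one in position and one in momentum, its distance from the identity can be read off directly. Mixed states only add a passive index.

The tools are classical. Separation of the centre of mass also underlies [1], and we use energy conservation and hypothesis (H3) below for the same purpose as there. Momentum-space formulas for the two-body scattering operator at finite mass ratio appear in [5] and [8, Section 5.4.3]. Conjugating a scattering operator by boosts is familiar from [11]. Our contribution is to use the finite-time identity above in place of the chain of approximations. No result of these papers is assumed.

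The note is organized as follows. Section 2 fixes the notation and the hypotheses. Section 3 states the approximation theorems, and Section 4 the one-dimensional result on the bumps. All proofs are in Section 5.

## 2. Preliminaries

### 2.1. Notation

- We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_{\mathcal L^1}$ for the trace norm. Scalar products are antilinear in the first factor. The Fourier transform is unitary, and $\|g\|_{H^s}:=\|(1+|k|^2)^{s/2}\widehat g\|$. Norms may be infinite.

- We set $H_0:=-\frac12\Delta$ and $H_V:=H_0+V$, with unitary groups $U_0(t)=e^{-itH_0}$ and $U_V(t)=e^{-itH_V}$. The scattering operator is
$$
S:=\operatorname*{s-lim}_{\tau,\tau'\to+\infty}S(\tau,\tau'),\qquad S(\tau,\tau'):=U_0(-\tau')\,U_V(\tau+\tau')\,U_0(-\tau).
$$

- For a one-body operator $A$ we put $A^X:=\theta_XA\theta_{-X}$, where $\theta_Xg=g(\cdot-X)$. The symbol $\varphi\otimes A^X\chi$ stands for the function $\varphi(X)(A^X\chi)(x)$.

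- The reduced mass is $\mu:=\varepsilon/(1+\varepsilon)$. As in [1], $H_\varepsilon$ is the self-adjoint realization in which the centre of mass is free and the relative motion is generated by $H_V/\mu$. For bounded $V$ it is just the operator (1) on $H^2(\mathbb R^{2d})$. Its group is $U_\varepsilon(t)$, and the free two-body group is $U^f_\varepsilon(t)=U_0(t)\otimes U_0(t/\varepsilon)$.

- Given $\gamma\in(0,1)$ and $t\in\mathbb R$, from Section 3 on we abbreviate
$$
\tau:=\varepsilon^{-\gamma},\qquad \tau':=\frac t\mu-\varepsilon^{-\gamma}.
$$

### 2.2. Assumptions

We need only the following part of the hypotheses of [1].

- **(H1)** $H_V$ is self-adjoint.
- **(H2)** The strong limit $S$ exists and is unitary.
- **(H3)** For some $s\in\mathbb R$ and $C_s>0$, every $g\in L^2(\mathbb R^d)$ satisfies $\||x|Sg\|\le\||x|g\|+C_s\|g\|_{H^s}$.

Letting $\tau,\tau'\to+\infty$ in $S(\tau+a,\tau'-a)=U_0(a)S(\tau,\tau')U_0(-a)$ shows that $S$ commutes with the free group. Hence it conserves the kinetic energy:

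$$
\|\nabla Sg\|=\|\nabla g\|.\tag{2}
$$

## 3. Analytical results

Let $\varphi,\chi\in L^2(\mathbb R^d)$ be normalized. The true evolution and its collisional approximation are

$$
\psi_\varepsilon(t):=U_\varepsilon(t)\bigl[\varphi\otimes U_0(-\tau)\chi\bigr],\qquad
\psi^a_\varepsilon(t):=U^f_\varepsilon(t)\bigl[\varphi\otimes U_0(-\tau)S^X\chi\bigr].
$$

**Theorem 1.** *Assume (H1)–(H3). For all $\varepsilon>0$, $\gamma\in(0,1)$ and $t\in\mathbb R$,*

$$
\|\psi_\varepsilon(t)-\psi^a_\varepsilon(t)\|\le C_1(\tau,\tau')+c_2\,\varepsilon+c_3\,\varepsilon^{1-\gamma},\tag{3}
$$

*where*

$$
\begin{aligned}
C_1(\tau,\tau')&:=\bigl\|\varphi\otimes[S(\tau,\tau')-S]^X\chi\bigr\|,\\
c_2&:=2\bigl(\|\nabla\varphi\|\,\||x|\chi\|+\||X|\varphi\|\,\|\nabla\chi\|+\||X|\nabla\varphi\|+\||x|\nabla\chi\|\bigr)\\
&\qquad+C_s\bigl(\|\nabla\varphi\|\,\|\chi\|_{H^s}+\|\chi\|_{H^{s+1}}\bigr),\\
c_3&:=2\bigl(\|\nabla\varphi\|\,\|\nabla\chi\|+\|\Delta\chi\|\bigr).
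\end{aligned}
$$

**Remark 3.1.** This is the first theorem of [1, Section 3], where the constants are $C_2=\sqrt2\,c_2$ and $C_3\ge\sqrt2\,c_3$. At two points the printed statement in [1] differs from its proof, and we follow the proof.

*i)* The printed $C_1$ has the two times interchanged and the translation of $\chi$ reversed. Ours is the quantity that arises in Step 3 of [1, Section 6.1].

*ii)* The printed $C_2$ contains $\|X\cdot\nabla\varphi\|$ and $\|x\cdot\nabla\chi\|$. The proof in [1] (see its constant $K_3$) and the mixed-state theorem there have $\||X|\nabla\varphi\|$ and $\||x|\nabla\chi\|$ instead. For $d=1$ the two readings agree. For $d\ge2$, the bound with the printed $C_2$ also follows from (3) once $\varepsilon^\gamma c_2\le(\sqrt2-1)c_3$, because then $c_2\varepsilon+c_3\varepsilon^{1-\gamma}\le C_3\varepsilon^{1-\gamma}$. We do not claim that reading for larger $\varepsilon$.

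Next, let the heavy particle start from a density operator $\rho=\sum_j\lambda_j|\varphi_j\rangle\langle\varphi_j|$. Its state at time $t$ is the partial trace over the light particle,

$$
\rho^M_\varepsilon(t):=\operatorname{Tr}_m\Bigl[U_\varepsilon(t)\bigl(\rho\otimes|U_0(-\tau)\chi\rangle\langle U_0(-\tau)\chi|\bigr)U_\varepsilon(-t)\Bigr].
$$

The *collision operator* $\mathcal I_\chi$ acts on integral kernels by

$$
(\mathcal I_\chi\rho)(X,X'):=\rho(X,X')\,\langle S^{X'}\chi|S^X\chi\rangle .
$$

**Theorem 2.** *Under the same hypotheses,*

$$
\bigl\|\rho^M_\varepsilon(t)-U_0(t)(\mathcal I_\chi\rho)U_0(-t)\bigr\|_{\mathcal L^1}\le2\bigl(C_1(\tau,\tau')+c_2\,\varepsilon+c_3\,\varepsilon^{1-\gamma}\bigr).
$$

*The constants are those of Theorem 1, with each norm $\|A\varphi\|$ replaced by $(\operatorname{Tr}A\rho A^*)^{1/2}:=(\sum_j\lambda_j\|A\varphi_j\|^2)^{1/2}$. In particular,*

$$
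C_1(\tau,\tau')^2=\int\rho(X,X)\,\bigl\|[S(\tau,\tau')-S]^X\chi\bigr\|^2\,dX .
$$

This is the second theorem of [1, Section 3], again with the last two constants smaller by a factor of at least $\sqrt2$.

## 4. One-dimensional systems. The interference-free bumps

For $d=1$, the transmission and reflection amplitudes are defined by

$$
\widehat{S\chi}(k)=t_k\widehat\chi(k)+r_{-k}\widehat\chi(-k),
$$

and unitarity gives $|t_k|^2+|r_k|^2=1$. Consider the Gaussian states

$$
\chi(x)=\frac{e^{-\frac{(x-x_l)^2}{4\sigma^2}+ip_0x}}{(2\pi\sigma^2)^{1/4}},\qquad
\varphi_\pm(X)=\frac{e^{-\frac{(X\mp X_0)^2}{4\sigma_H^2}\mp ip_HX}}{(2\pi\sigma_H^2)^{1/4}} .
$$

Let $\rho=|\varphi\rangle\langle\varphi|$, where $\varphi=N(\varphi_++\varphi_-)$ is normalized. This means that

$$
N^{-2}=2(1+\omega),\qquad \omega:=\langle\varphi_-|\varphi_+\rangle=e^{-X_0^2/(2\sigma_H^2)-2\sigma_H^2p_H^2}.
$$

Define the kicked bumps $\widetilde\varphi_\pm:=e^{2ip_0X}\varphi_\pm$ and their incoherent mixture $\widetilde\rho:=\frac12\sum_\pm|\widetilde\varphi_\pm\rangle\langle\widetilde\varphi_\pm|$.

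**Theorem 3.** *Assume (H1)–(H2), and let $L:=\bigl\|\frac{d}{dk}|r_k|^2\bigr\|_\infty$. Then*

$$
\bigl\|\mathcal I_\chi\rho-|t_{p_0}|^2\rho-|r_{p_0}|^2\widetilde\rho\,\bigr\|_{\mathcal L^1}
\le2e^{-2\sigma^2p_0^2}+\frac L\sigma+\frac{4\sigma_H}{\sigma}+e^{-2X_0^2/\sigma^2}+e^{-X_0^2/(2\sigma_H^2)}.
$$

This gives the theorem of [1, Section 5.4], with its unspecified constant equal to $4$.

## 5. Proofs

### 5.1. Proof of Theorem 1

**Step 1. An exact formula at fixed total momentum.** For $\psi\in L^2(\mathbb R^{2d})$ set

$$
\psi_K(y):=(2\pi)^{-d/2}\int e^{-iK\cdot X}\,\psi(X,X+y)\,dX .
$$

By Plancherel's theorem, $\|\psi\|^2=\int\|\psi_K\|^2dK$. Write $p:=-i\nabla_y$. In this representation,

$$
x-X\to y,\qquad -i\nabla_x\to p,\qquad -i(\nabla_X+\nabla_x)\to K,\qquad A^X\to A,\tag{4}
$$

where $A^X$ acts on the light particle. In particular, $\mathbb I\otimes U_0(\tau)$ becomes $U_0(\tau)$.

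Fix $K$ and put $v:=\mu K$. Completing the square, we find that $H_\varepsilon$ becomes

$$
\frac{|K-p|^2}{2}+\frac{|p|^2}{2\varepsilon}+\frac{V(y)}\mu
=\frac1\mu\,e^{iv\cdot y}H_Ve^{-iv\cdot y}+\frac{|K|^2}{2(1+\varepsilon)} .
$$

(For singular $V$, the right-hand side is the realization fixed in Section 2.1, since the Fourier transform of $\psi$ in the centre of mass $X+\mu y$ is $e^{-iv\cdot y}\psi_K$.)

The same formula holds for $V=0$, and $t/\mu=\tau+\tau'$. Therefore $U^f_\varepsilon(-t)U_\varepsilon(t)$ becomes

$$
e^{iv\cdot y}\,U_0(-\tau-\tau')U_V(\tau+\tau')\,e^{-iv\cdot y}
=e^{iv\cdot y}\,U_0(-\tau)\,S(\tau,\tau')\,U_0(\tau)\,e^{-iv\cdot y}.
$$

Since $e^{-iv\cdot y}\,p\,e^{iv\cdot y}=p+v$, we have

$$
U_0(\tau)\,e^{iv\cdot y}\,U_0(-\tau)=e^{-i\tau|v|^2/2}B,\qquad B:=e^{iv\cdot y}e^{-i\tau v\cdot p}.
$$

Now let $\psi:=\varphi\otimes\chi$, and apply the unitary operator $[\mathbb I\otimes U_0(\tau)]\,U_\varepsilon^f(-t)$ to both $\psi_\varepsilon(t)$ and $\psi^a_\varepsilon(t)$. At total momentum $K$, the results are $BS(\tau,\tau')B^*\psi_K$ and $S\psi_K$. Hence

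$$
\|\psi_\varepsilon(t)-\psi^a_\varepsilon(t)\|^2=\int\bigl\|[BS(\tau,\tau')B^*-S]\psi_K\bigr\|^2\,dK .\tag{5}
$$

**Step 2. The boost is close to the identity.** Apply $|e^{ia}-1|\le|a|$ to each of the two unitary factors of $B$. For any $g\in L^2(\mathbb R^d)$,

$$
\|(B^*-1)g\|=\|(B-1)g\|\le|v|\bigl(\||y|g\|+\tau\|\nabla g\|\bigr).
$$

We use this for $g$ and for $Sg$ in the identity

$$
BS(\tau,\tau')B^*-S=B[S(\tau,\tau')-S]+BS(\tau,\tau')(B^*-1)+(B-1)S.\tag{6}
$$

By (H3), (2) and $|v|\le\varepsilon|K|$, we obtain

$$
\begin{aligned}
\|[BS(\tau,\tau')B^*-S]g\|\le{}&\|[S(\tau,\tau')-S]g\|\\
&+\varepsilon|K|\bigl(2\||y|g\|+C_s\|g\|_{H^s}+2\tau\|\nabla g\|\bigr).
\end{aligned}\tag{7}
$$

**Conclusion.** Put $g=\psi_K$ in (7) and take the norm in $L^2(dK)$. By (4) and (5), with $\xi:=(\nabla_X+\nabla_x)\psi$,

$$
\|\psi_\varepsilon(t)-\psi^a_\varepsilon(t)\|\le C_1(\tau,\tau')+\varepsilon\bigl(2\||x-X|\xi\|+C_s\|\xi\|_{L^2_XH^s_x}\bigr)+2\varepsilon^{1-\gamma}\|\nabla_x\xi\|.
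$$

Since $\xi=\nabla\varphi\otimes\chi+\varphi\otimes\nabla\chi$, the triangle inequality gives

$$
\begin{aligned}
\||x-X|\xi\|&\le\|\nabla\varphi\|\,\||x|\chi\|+\||X|\nabla\varphi\|+\||x|\nabla\chi\|+\||X|\varphi\|\,\|\nabla\chi\|,\\
\|\xi\|_{L^2_XH^s_x}&\le\|\nabla\varphi\|\,\|\chi\|_{H^s}+\|\chi\|_{H^{s+1}},\\
\|\nabla_x\xi\|&\le\|\nabla\varphi\|\,\|\nabla\chi\|+\|\Delta\chi\|.
\end{aligned}
$$

This proves (3). $\square$

**Remark 5.1.** Convergence without a rate requires neither (H3) nor any regularity of the data. For fixed $K$, both $v$ and $\tau v$ vanish as $\varepsilon\to0$, so $B\to1$ strongly. Then (5), (6) and dominated convergence give $\|\psi_\varepsilon(t)-\psi_\varepsilon^a(t)\|\to0$, uniformly for $t\ge t_0>0$.

### 5.2. Proof of Theorem 2

Let $\mathfrak h$ be a separable Hilbert space and $\Psi\in L^2(\mathbb R^d;\mathfrak h)$. Denote by $\mathcal R(\Psi)$ the partial trace of $|\Psi\rangle\langle\Psi|$ over $\mathfrak h$, whose kernel is $\langle\Psi(X')|\Psi(X)\rangle_{\mathfrak h}$. For bounded $A$ we have $\operatorname{Tr}A\mathcal R(\Psi)=\langle\Psi|(A\otimes\mathbb I)\Psi\rangle$. Taking the supremum over $\|A\|\le1$ gives the standard bound

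$$
\|\mathcal R(\Psi)-\mathcal R(\Phi)\|_{\mathcal L^1}\le(\|\Psi\|+\|\Phi\|)\,\|\Psi-\Phi\|.\tag{8}
$$

We purify $\rho$ in the usual way, by the unit vector $\varphi:=(\sqrt{\lambda_j}\,\varphi_j)_j\in L^2(\mathbb R^d;\ell^2)$. Theorem 1 holds for this $\varphi$, with all operators acting componentwise. Indeed, (5) and (7) hold for each $j$, and in the conclusion one takes the $L^2$ norm in $(K,j)$ instead of $K$. The resulting constants are those of Theorem 2.

With $\mathfrak h=L^2(\mathbb R^d_x;\ell^2)$ we have $\mathcal R(\psi_\varepsilon(t))=\rho^M_\varepsilon(t)$ and $\mathcal R(\varphi\otimes S^X\chi)=\mathcal I_\chi\rho$. Unitary operators on $\mathfrak h$ do not change $\mathcal R$, so

$$
\mathcal R(\psi^a_\varepsilon(t))=U_0(t)(\mathcal I_\chi\rho)U_0(-t).
$$

The claim now follows from (3) and (8). $\square$

### 5.3. Proof of Theorem 3

We freeze $X$ at the centre of each bump at the level of wave functions. This idea is used in [10, Proposition 2], and heuristically in the last remark of [1, Section 5.4]. It replaces the trace-norm estimates on Gaussian kernels in [1, Section 6.3].

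**Step 1. Freezing the amplitudes.** The measure $\nu(dk):=|\widehat\chi(k)|^2dk$ is Gaussian, with mean $p_0$ and standard deviation $1/(2\sigma)$. We have $\widehat{S^X\chi}=a+b_X$, where

$$
a(k):=t_k\widehat\chi(k),\qquad b_X(k):=e^{-2ikX}r_{-k}\widehat\chi(-k).
$$

Setting $h(X):=\langle a|b_X\rangle$ and expanding the scalar product that defines $\mathcal I_\chi$, we get

$$
\mathcal I_\chi\rho=\int\bigl(|t_k|^2\rho+|r_k|^2e^{2ikX}\rho\,e^{-2ikX}\bigr)\,\nu(dk)+h\rho+\rho\bar h .
$$

Here $|h|\le\int|\widehat\chi(k)\widehat\chi(-k)|\,dk=e^{-2\sigma^2p_0^2}$. Replacing $|t_k|^2$ and $|r_k|^2$ by their values at $p_0$ costs at most $2L\int|k-p_0|\,\nu(dk)\le L/\sigma$ in trace norm. Take $\mathfrak h=L^2(\nu)$ and $\Psi(X,k):=e^{2ikX}\varphi(X)$. Then

$$
\bigl\|\mathcal I_\chi\rho-|t_{p_0}|^2\rho-|r_{p_0}|^2\mathcal R(\Psi)\bigr\|_{\mathcal L^1}\le2e^{-2\sigma^2p_0^2}+\frac L\sigma.\tag{9}
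$$

**Step 2. Freezing the positions.** Define

$$
\Phi(X,k):=N\sum_\pm e^{\pm2i(k-p_0)X_0}\,\widetilde\varphi_\pm(X).
$$

Once more by $|e^{ia}-1|\le|a|$,

$$
\|\Psi-\Phi\|\le N\sum_\pm2\,\|k-p_0\|_{L^2(\nu)}\,\|(X\mp X_0)\varphi_\pm\|=2N\frac{\sigma_H}{\sigma}.
$$

Since $\|\Psi\|=1$ and $\|\Phi\|\le2N\le\sqrt2$, inequality (8) yields

$$
\|\mathcal R(\Psi)-\mathcal R(\Phi)\|_{\mathcal L^1}\le\frac{4\sigma_H}{\sigma}.\tag{10}
$$

Finally, $\int e^{\pm4i(k-p_0)X_0}\nu(dk)=e^{-2X_0^2/\sigma^2}$, so that

$$
\mathcal R(\Phi)=2N^2\widetilde\rho+N^2e^{-2X_0^2/\sigma^2}\bigl(|\widetilde\varphi_+\rangle\langle\widetilde\varphi_-|+|\widetilde\varphi_-\rangle\langle\widetilde\varphi_+|\bigr).
$$

As $0\le1-2N^2\le\omega\le e^{-X_0^2/(2\sigma_H^2)}$, this gives

$$
\|\mathcal R(\Phi)-\widetilde\rho\,\|_{\mathcal L^1}\le e^{-X_0^2/(2\sigma_H^2)}+e^{-2X_0^2/\sigma^2}.\tag{11}
$$

The theorem follows from (9), (10), (11) and $|r_{p_0}|\le1$. $\square$
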